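\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{recalledthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\dsig}{\,\mathrm{d}\sigma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Explicit Frames Near the Injectivity Threshold]{Explicit Frames for Stable Sign Retrieval Near the Injectivity Threshold}
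\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signal in $\R^n$ is determined up to sign by the moduli of $2n-1$ generic linear measurements. With $k$ further measurements, $k=o(n/\log n)$, Gaussian frames have condition number $\exp(\Theta(n/k))$. We study the problem of attaining this behavior without randomness. For every $2\le k\le n$ we construct, in deterministic polynomial time, a Parseval frame of $2n-1+k$ vectors whose condition number is at most $n^{C}\exp\bigl(C\frac nk\log(2\min\{k,n/k\})\bigr)$. Hence any unbounded surplus gives subexponential stability, as it does for Gaussian frames, and $(2+o(1))n$ vectors give polynomial stability. The same type of bound holds for real erasure codes of any rate that are within $k$ of the Singleton bound. The frames sample algebraic functions on a branched cover of the plane whose sheets are joined along an expander graph. The proof combines a weighted maximum principle with a Poincar\'e inequality on the cover.
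\end{abstract}

\maketitle

\noindent\textbf{\small Keywords:} {\small Sign Retrieval; Erasure-Robust Frames; Algebraic Geometry Codes; Expander Graphs; Spectral Gap}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C15; 94A12; 94B27; 30F15}

\section{Introduction}\label{sec:intro}

Many detectors report the size of a quantity and lose its sign or phase. The loss can be compensated by taking redundant measurements. Since each measurement has a cost, one would like to take few of them, to know them in advance, and still to be able to tolerate noise. This paper is about meeting the three demands at once for real signals.

Let the rows of $A\in\R^{N\times n}$ be the measurement vectors. \emph{Sign retrieval} is the recovery of $\pm x$ from $|Ax|$, where the modulus is taken entrywise. Its worst-case sensitivity to noise is the \emph{condition number}
\[
\kappa(A):=\norm{A}\,\sup_{x\ne\pm y}\frac{\min\{\norm{x-y}_2,\norm{x+y}_2\}}{\norm{\,|Ax|-|Ay|\,}_2}.
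\]
We call $A$ a \emph{Parseval frame} if its columns are orthonormal, and we write $A_S$ for the submatrix with rows in $S$. If $S$ is the set of indices at which $Ax$ and $Ay$ have nonnegative product, then
\begin{equation}\label{eq:cut}
\norm{\,|Ax|-|Ay|\,}_2^2=\norm{A_S(x-y)}_2^2+\norm{A_{S^c}(x+y)}_2^2 .
\end{equation}
Stability is therefore decided by the least singular values $\sigma_{\min}(A_S)$ and $\sigma_{\min}(A_{S^c})$ on the two sides of every cut \cite{BW,BCMN}.

Injectivity requires $N\ge 2n-1$, and this many generic vectors suffice \cite{BCE}. Balan and Wang conjectured that at this threshold every frame is exponentially unstable \cite{BW}; see also \cite{Rand}. At the other extreme, Gaussian frames have bounded condition number as soon as $N/n$ stays above a constant larger than $2$ \cite{BCMN}. The transition between the two regimes is now known for Gaussian frames. The next statement builds on \cite{Shmalo,Hagg}.

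\begin{recalledthm}[Wen--H\"aggblom--Yang \cite{WHY}]
Let $A_n$ be a $(2n-1+k_n)\times n$ matrix with independent standard Gaussian entries, and suppose that $(k_n+1)\log n=o(n)$. Then
\[
\frac{k_n+1}{n}\,\log\kappa(A_n)\longrightarrow\log4\quad\text{in probability.}
\]
\end{recalledthm}

Thus a Gaussian frame becomes subexponentially stable once its \emph{surplus} $k_n$ tends to infinity, however slowly. The proof uses a union bound over exponentially many cuts, and it does not exhibit a frame with this property. This leaves the following problem, which is the near-threshold form of the search for deterministic erasure-robust frames begun in \cite{FM}: \emph{can explicit frames with $(2+o(1))n$ vectors be subexponentially, or even polynomially, stable?} We answer both questions affirmatively.

The usual explicit injective frames gain nothing from a surplus.

\begin{example}[Polynomial samples]\label{ex:poly}
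Sample the polynomials of degree less than $n$ at $N\ge 2n-1$ equispaced points of $[-1,1]$, and measure their size by the Euclidean norm of the samples. This gives an injective Parseval frame. Put $p=(\frac{1+x}2)^{n-1}$ and $q=(\frac{1-x}2)^{n-1}$. The polynomials $p+q$ and $p-q$ have distance at least $2$ modulo sign, while their moduli differ by $2\min\{p,q\}\le 2^{2-n}$ at every point. Hence $\kappa\ge2^{n-1}/\sqrt N$.
\end{example}

The same difficulty appears in a linear problem, to which most of the paper is devoted.

\begin{example}[Erasure codes over the reals]\label{ex:erasure}
Encode $x\in\R^n$ as $Ax\in\R^N$, and suppose that only the entries in a set $S$ arrive. Least squares decoding amplifies noise by $\sigma_{\min}(A_S)^{-1}$. The Singleton bound says that $|S|\ge n$ is necessary. One would like a single matrix that is well conditioned for all $S$ with $|S|\ge n+k$, where $k$ is small. This question is central to coded distributed computation, where the ill-conditioning of real Vandermonde matrices is a recognized obstacle \cite{FC,RT}.
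\end{example}

The closest earlier work, and the origin of the tools that we use, are as follows.
\begin{itemize}
\item The deterministic frames of Fickus and Mixon \cite{FM} have bounded condition number after a constant fraction of erasures, but use on the order of $n^2$ vectors. The expander-based subspaces of Guruswami, Lee and Razborov \cite{GLR} have high rate, but tolerate only a small fraction of erasures. The codes of \cite{FC,RT} meet the Singleton bound and have condition number $N^{O(s)}$ for $s$ erasures, which is a subexponential bound only for $s=o(N/\log N)$. By \eqref{eq:cut}, we have to tolerate the erasure of half of all coordinates while almost meeting the Singleton bound. We know of no earlier explicit frames with $2n+o(n)$ vectors and a subexponential bound on $\kappa$.

\item Evaluating functions on a curve, at the price of a gap to the Singleton bound of the order of the genus, is Goppa's construction \cite{Goppa}. Over a finite field the genus buys a small alphabet. Here it buys a large spectral gap, and with it numerical stability.

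\item Passing from expander graphs to surfaces with a spectral gap goes back to Brooks \cite{Brooks}. For boundary values it was done by Colbois and Girouard \cite{CG}. We also use the weighted maximum principle of logarithmic potential theory \cite{ST}, a variant of the Gromov--Milman argument for exponential integrability \cite{GM}, the small-norm method for Riemann--Hilbert problems \cite{Deift}, and lossless expanders \cite{CRVW,BGIKS}.
\end{itemize}
We prove the following.
\begin{itemize}
\item \textbf{Explicit codes near the Singleton bound:} For all $n,k\ge1$ and $N\ge n+k$ there is an explicit Parseval frame $A\in\R^{N\times n}$ such that
\[
\sigma_{\min}(A_S)^{-1}\le N^{C}\exp\Bigl(C\,\frac Nk\,\log\bigl(2\min\{k,N/k\}\bigr)\Bigr)
\]
whenever $|S|\ge n+k$ (Theorem~\ref{thm:main}).

\item \textbf{Explicit frames near the injectivity threshold:} Explicit frames with $2n-1+k$ vectors have $\kappa=e^{o(n)}$ whenever $k\to\infty$, and $\kappa=n^{O(1)}$ whenever $k\ge n\log\log n/\log n$ (Corollary~\ref{cor:sign}). The first condition is the one needed by Gaussian frames. The second is within a factor $O(\log\log n)$ of what they need.

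\item \textbf{A sampling inequality on expanding covers:} On a cover with $m$ sheets and $L$ nodes per sheet, the cost of interpolation on most sheets is exponential in $L$, and not in the total number $mL$ of nodes (Proposition~\ref{prop:most}).
\end{itemize}
Our exponent exceeds the Gaussian one by a logarithmic factor, and we do not decide the conjecture of Balan and Wang; see Remark~\ref{rm:limits}.

Throughout, $C,C_1,C_2,\dots$ and the constants in $O(\cdot)$ are absolute, and $C$ may change from line to line. A family of Parseval frames is \emph{explicit} if a deterministic algorithm, running in time polynomial in $N$, outputs a rational matrix with orthogonal columns from which $A$ is obtained by normalizing the columns.

\section{Frames from Branched Covers}\label{sec:cover}

The instability in Example~\ref{ex:poly} comes from placing all nodes on one interval. We distribute them over $m$ copies of the interval, which lie on the sheets of a Riemann surface.

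Let $M\ge1$, $V=(\Z/M\Z)^2$ and $m=M^2$. Let $s_1,\dots,s_6$ be the involutions of $V$ that send $(a,b)$ to
\[
(-a,b),\quad(2b-a,b),\quad(2b+1-a,b),\quad(a,-b),\quad(a,2a-b),\quad(a,2a+1-b).
\]
The Margulis--Gabber--Galil graph on $V$ joins $(a,b)$ to $(a+2b,b)$, $(a+2b+1,b)$, $(a,b+2a)$ and $(a,b+2a+1)$. It is $8$-regular, and its second eigenvalue is at most $5\sqrt2$; see \cite{GG} and \cite[Section~8]{HLW}. Each of its four maps is a product of two of the $s_j$. By the triangle inequality, every $t\in\R^V$ with mean $\bar t$ therefore satisfies
\begin{equation}\label{eq:graphgap}
\sum_{v\in V}|t_v-\bar t|^2\le C\sum_{j=1}^6\sum_{v\in V}|t_v-t_{s_jv}|^2 .
\end{equation}

\begin{definition}\label{def:cover}
Put $\delta=1/24$, $c_j=4j+4$ and $I_j=[c_j,c_j+\delta]$ for $1\le j\le6$. For each $v\in V$ take a copy of the Riemann sphere slit along $I_1,\dots,I_6$, called \emph{sheet $v$}. Glue the upper edge of $I_j$ in sheet $v$ to the lower edge of $I_j$ in sheet $s_jv$. We denote the resulting compact Riemann surface by $\overline X$, and its $m$ points at infinity by $\infty_v$. We put $X=\overline X\setminus\{\infty_v:v\in V\}$.
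\end{definition}

The surface is connected by \eqref{eq:graphgap}. The coordinate $x$ is a holomorphic function on $X$, and we write points off the slits as $(v,x)$. A function on $X$ is thus described by a vector $(f_v(x))_{v\in V}$.

We regard $s_j$ as a permutation matrix and define
\[
\Pi_j^\pm=\frac{1\pm s_j}2,\qquad \omega_j(x)=\sqrt{1-\frac{\delta}{x-c_j}},\qquad J_j=\Pi_j^++\omega_j\Pi_j^- .
\]
Here $\omega_j$ is the branch that is holomorphic off $I_j$ and equals $1$ at infinity. The next lemma supplies the functions on $X$ that we shall sample. Its proof is a contraction argument and is given in the appendix.

\begin{lemma}\label{lem:Y}
There is a holomorphic $m\times m$ matrix function $Y$ on the sphere minus $I_1\cup\dots\cup I_6$ with the following properties.
\begin{enumerate}
\item[(a)] Near $I_j$ one has $Y=J_jH_j$, where $H_j$ is holomorphic in a neighborhood of $I_j$.
\item[(b)] For $x\in[-1,1]$ the matrix $Y(x)$ is real and $\norm{Y(x)-1}\le1/10$.
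\item[(c)] For $x\in[-1,1]$, the matrix $Y(x)$ can be computed to accuracy $2^{-b}$ in time polynomial in $m$ and $b$.
\end{enumerate}
\end{lemma}

Let $T_l$ be the Chebyshev polynomial of degree $l$. Fix integers $1\le D\le L$, and let $x_1,\dots,x_L\in(-1,1)$ be the zeros of $T_L$. The \emph{nodes} are the $mL$ points of
\[
Z=V\times\{x_1,\dots,x_L\}\subset X .
\]

\begin{definition}\label{def:B}
For $c=(c_0,\dots,c_{D-1})\in(\R^V)^D$ put $p_c=\sum_{l<D}T_l\,c_l$. The matrix $B\in\R^{mL\times mD}$, with rows indexed by $Z$, is given by
\[
(Bc)_{(v,x_i)}=\bigl(Y(x_i)\,p_c(x_i)\bigr)_v .
\]
\end{definition}

\begin{lemma}\label{lem:B}
Let $Q(x)=\prod_{j=1}^6(x-c_j)$. For every $c$, the vector $QYp_c$ defines a holomorphic function $f$ on $X$ with $f=O_c(|x|^{D+5})$ at infinity. Moreover, $\norm{Bc}_2\ge\frac12\norm c_2$.
\end{lemma}

\begin{proof}
Near $I_j$, Lemma~\ref{lem:Y}(a) gives
\[
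QYp_c=\Pi_j^+F^++\sqrt{(x-c_j)(x-c_j-\delta)}\;\Pi_j^-F^-
\]
with holomorphic vectors $F^\pm$. If $s_jv=v$, the $v$th entry is holomorphic across the slit. Otherwise the entries $v$ and $s_jv$ have the form $a\pm b\sqrt{(x-c_j)(x-c_j-\delta)}$ with holomorphic $a,b$. These are the two branches of a holomorphic function on the two glued sheets. The growth bound holds because $Y$ is bounded at infinity.

The vectors $(T_l(x_i))_{i}$ with $l<L$ are orthogonal and have squared norm at least $L/2$. By Lemma~\ref{lem:Y}(b), $\norm{Bc}_2\ge\frac9{10}\sqrt{L/2}\,\norm c_2\ge\frac12\norm c_2$.
\end{proof}

\section{A Sampling Inequality Governed by the Spectral Gap}\label{sec:sampling}

In this section we bound a function on $X$ by its values on a set of nodes $S$. We first obtain a bound with a weight, the potential of $S$. We then use the spectral gap to show that this weight varies little.

\begin{definition}\label{def:potential}
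Let $S\subset Z$ and $\bar s=|S|/m$. A \emph{potential} of $S$ is a real harmonic function $u$ on $X\setminus S$ such that $u-\log|x-x_i|$ is harmonic near each $(v,x_i)\in S$, and $u-\bar s\log|x|$ is harmonic near each $\infty_v$. Its \emph{regularized values} $h\colon Z\to\R$ are
\[
h(P)=u(P)\quad(P\notin S),\qquad h(P)=\lim_{P'\to P}\bigl(u-\log|T_L|\bigr)(P')\quad(P\in S).
\]
\end{definition}

The total charge is $|S|-m\bar s=0$, and $\overline X$ is compact and connected. So a potential exists and is unique up to an additive constant \cite[Chapter~II]{FK}.

\begin{lemma}\label{lem:sampling}
Let $\emptyset\ne S\subset Z$, and let $f$ be holomorphic on $X$ with $|f|/|x|^{\bar s-1}$ bounded near infinity. Then
\[
\max_{P\in Z}|f(P)|e^{-h(P)}\le9L\,\max_{P\in S}|f(P)|e^{-h(P)} .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the maximum on the right. Put $W=|f|e^{-u}$, and for $0<\rho<1$ let $\mu(\rho)$ be the maximum of $W$ on $\{|T_L|=\rho\}\subset X$.

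The function $\log W+L^{-1}\log|T_L|$ is subharmonic on $X\setminus Z$ and bounded above near infinity. Hence it extends subharmonically to the points $\infty_v$. The maximum principle on the compact set $\{|T_L|\ge1/4\}\subset\overline X$ gives
\begin{equation}\label{eq:outer}
2^{1/L}\mu(1/2)\le\mu(1/4).
\end{equation}

We now prove an inequality in the other direction. The planar set $\{|T_L|<1\}$ lies in $\{|x|\le\sqrt2\}$, as one sees by writing $x=(\zeta+\zeta^{-1})/2$. In particular it avoids the slits. The critical values of $T_L$ lie in $\{\pm1\}$. So the set $\{|T_L|<1\}\subset X$ has one component for each $P\in Z$, and $z=T_L(x)$ maps this component conformally onto the unit disc, with $P$ going to $0$.

On the component of $P$ write $u=\mathbf 1_S(P)\log|z|+\re\eta(z)$, where $\eta$ is holomorphic and $\re\eta(0)=h(P)$. The function $g=fe^{-\eta}z^{-\mathbf 1_S(P)}$ satisfies $|g|=W$. It has the form $\alpha/z+g_0(z)$ with $g_0$ holomorphic and $|\alpha|\le\varepsilon$. Therefore
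\[
\max_{|z|=1/4}|g|\le4\varepsilon+\max_{|z|=1/2}|g_0|\le6\varepsilon+\mu(1/2).
\]
Thus $\mu(1/4)\le6\varepsilon+\mu(1/2)$. Together with \eqref{eq:outer} and $2^{1/L}-1\ge L^{-1}\log2$, this yields $\mu(1/2)\le9L\varepsilon$. If $P\notin S$, then $g$ is holomorphic, and $|f(P)|e^{-h(P)}=|g(0)|\le\mu(1/2)$. For $P\in S$ there is nothing to prove.
\end{proof}

To estimate $h$, we separate the contribution of each sheet from the interaction between sheets. Let $\Gamma_v$ be the circle $|x-18|=14$ in sheet $v$. It encloses all slits. Its exterior $\Omega_v$, with $\infty_v$ included, is a disc on the sphere and contains $[-1,1]$. Let $\sigma$ be the measure on $\Gamma=\bigcup_v\Gamma_v$ that is normalized arc length on each circle, so that $\sigma(\Gamma)=m$.

For $\xi\in[-1,1]$, the Green functions of $\Omega_v$ with poles at $\xi$ and at infinity are
\[
G(x,\xi)=\log\Bigl|\frac{(x-18)(\xi-18)-196}{14(x-\xi)}\Bigr|,\qquad G(x,\infty)=\log\frac{|x-18|}{14}.
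\]
Harmonic measure on $\Gamma_v$ seen from infinity is $\sigma$. Seen from $\xi$, it is $\varrho_\xi\sigma$, where the Poisson kernel satisfies $0\le\varrho_\xi\le11$.

Given $S\subset Z$, let $S_v=\{i:(v,x_i)\in S\}$. Define $u_S^0$ to be zero outside $\bigcup_v\Omega_v$, and
\[
u_S^0(v,x)=\bar s\,G(x,\infty)-\sum_{i\in S_v}G(x,x_i)\qquad\text{on }\Omega_v .
\]
If $u$ is a potential of $S$, we call $w=u-u_S^0$ its \emph{interaction part}.

\begin{lemma}\label{lem:split}
The interaction part $w$ is Lipschitz on $\overline X$ and harmonic off $\Gamma$. For every Lipschitz function $\phi$ on $\overline X$,
\begin{equation}\label{eq:weak}
\int_{\overline X}\nabla w\cdot\nabla\phi=2\pi\int_\Gamma g_S\,\phi\dsig,\qquad\text{where}\quad g_S=\bar s-\sum_{i\in S_v}\varrho_{x_i}\ \text{ on }\Gamma_v .
\end{equation}
In particular $-11L\le g_S\le\bar s\le L$. Moreover, $|h(P)-w(P)|\le C_1L$ for all $P\in Z$.
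\end{lemma}

\begin{proof}
The singularities of $u$ and $u_S^0$ cancel. Near $\Gamma$, the function $u$ is smooth, and $u_S^0$ is continuous and smooth up to $\Gamma$ from both sides. When a Green function is extended by zero, its distributional Laplacian is $2\pi$ times the harmonic measure minus $2\pi$ times the unit mass at the pole. This gives $-\Delta w=2\pi g_S\sigma$, which is \eqref{eq:weak}.

For $x,\xi\in[-1,1]$ we have $G(x,\xi)\ge0$ and $G(x,\xi)=-\log|x-\xi|+O(1)$. Also
\[
2^{L-1}\prod_{l\ne i}|x_i-x_l|=|T_L'(x_i)|\in[L,L^2].
\]
Consequently
\[
0\le\sum_{l\in S_v\setminus\{i\}}G(x_i,x_l)\le\sum_{l\ne i}G(x_i,x_l)=O(L),
\]
and $G(x,x_i)+\log|T_L(x)|$ tends to $\log|T_L'(x_i)|+O(1)=O(L)$ as $x\to x_i$. Finally $\bar s\,G(x_i,\infty)=O(L)$. These are all the terms of $h(v,x_i)-w(v,x_i)$.
\end{proof}

The expansion of the graph is used only through the next lemma. We write $\E$ for the mean over $\Gamma$ with respect to $\sigma/m$.

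\begin{lemma}\label{lem:poincare}
Every real Lipschitz function $\phi$ on $\overline X$ satisfies
\[
\E\phi^2-(\E\phi)^2\le\frac{C_2}m\int_{\overline X}|\nabla\phi|^2 .
\]
\end{lemma}

\begin{proof}
Let $t_v=\int_{\Gamma_v}\phi\dsig$, and let $e_v$ be the Dirichlet integral of $\phi$ over sheet $v$. Dirichlet's principle on $\Omega_v$ and a Fourier expansion give
\begin{equation}\label{eq:circle}
\int_{\Gamma_v}|\phi-t_v|^2\dsig\le\frac{e_v}{2\pi}.
\end{equation}

Fix $v$ and $j$. For $\xi\in I_j$, let $\xi^+$ and $\xi^-$ be the upper and lower points of the circle $|x-18|=14$ with real part $\xi$. The vertical segment that starts at $(v,\xi^+)$ crosses the slit into sheet $s_jv$ and ends at $(s_jv,\xi^-)$. Its length is at most $28$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\int_{I_j}\bigl|\phi(v,\xi^+)-\phi(s_jv,\xi^-)\bigr|^2\,\mathrm d\xi\le28\,(e_v+e_{s_jv}).
\]
On the circle, $\mathrm d\xi$ is at most arc length. So \eqref{eq:circle} allows us to replace the two values of $\phi$ by $t_v$ and $t_{s_jv}$, and we obtain $\delta\,|t_v-t_{s_jv}|^2\le C(e_v+e_{s_jv})$. Now \eqref{eq:graphgap} gives $\sum_v|t_v-\bar t|^2\le C\sum_ve_v$. Adding the sum of \eqref{eq:circle} over $v$ proves the lemma.
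\end{proof}

From now on, $u_S$ denotes a potential of $S$ whose interaction part $w_S$ has median zero on $\Gamma$. It will matter that the following estimate needs only a one-sided bound on $g_S$.

\begin{lemma}\label{lem:exp}
There is $C_3\ge1$ with the following property. Let $S\subset Z$, $\epsilon\in\{1,-1\}$ and $b>0$, and suppose that $\epsilon g_S\le b$ on $\Gamma$. Then
\[
\frac1m\sum_{v\in V}\ \max_{x\in[-1,1]}\exp\Bigl(\frac{\epsilon\,w_S(v,x)}{C_3b}\Bigr)\le C_3 .
\]
\end{lemma}

\begin{proof}
Put $w=\epsilon w_S$, $a=(2\pi C_2b)^{-1}$ and $\phi=e^{aw/2}$. By \eqref{eq:weak},
\[
\int_{\overline X}|\nabla\phi|^2=\frac a4\int_{\overline X}\nabla w\cdot\nabla e^{aw}=\frac{\pi a}2\int_\Gamma\epsilon g_S\,\phi^2\dsig\le\frac{\pi ab}2\,m\,\E\phi^2 .
\]
Lemma~\ref{lem:poincare} then gives $(\E\phi)^2\ge\frac34\E\phi^2$. On the other hand, $\phi>1$ on at most half of $\Gamma$, so that $\E\phi\le1+(\frac12\E\phi^2)^{1/2}$. The two inequalities imply
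\[
\E e^{aw}=\E\phi^2\le\bigl(\tfrac{\sqrt3}2-\tfrac1{\sqrt2}\bigr)^{-2}\le40 .
\]
Since $w$ is harmonic on $\Omega_v$, Poisson's formula and Jensen's inequality show that $e^{aw(v,x)}\le11\int_{\Gamma_v}e^{aw}\dsig$ for $x\in[-1,1]$. Summing over $v$ gives the claim with exponent $aw$ and bound $440$. By Jensen's inequality again, the bound persists when $a$ is decreased, so $C_3=\max\{440,2\pi C_2\}$ will do.
\end{proof}

By Lemma~\ref{lem:exp}, the potential is of size $O(L)$ on most sheets. Sheets where it is very negative would give their samples a large weight in Lemma~\ref{lem:sampling}, so we discard those samples. Sheets where it is very positive are set aside until Section~\ref{sec:main}.

\begin{proposition}\label{prop:most}
Let $0<\theta\le1$ satisfy $\lfloor\theta m\rfloor L\le m$, and let $S\subset Z$ with $|S|\ge m(D+7)$. Then there is a set $T\subset Z$ with $|T|\le\lfloor\theta m\rfloor L$ such that every $y\in\ran B$ satisfies
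\[
\norm{y_{Z\setminus T}}_\infty\le\Lambda\,\norm{y_S}_\infty,\qquad\Lambda:=(2m)^{C_4}(2/\theta)^{C_4L}.
\]
\end{proposition}

\begin{proof}
Put $\tau=11C_3L\log(2C_3/\theta)$. Apply Lemma~\ref{lem:exp} with $b=11L$, and then Markov's inequality. For every set of nodes $R$ and each sign $\epsilon$, it follows that at most $\theta m/2$ sheets contain a node at which $\epsilon w_R>\tau$.

Let $R$ consist of the nodes of $S$ on those sheets that contain a node at which $w_S<-\tau$. Then $|R|\le\lfloor\theta m\rfloor L\le m$. Hence $g_R\le|R|/m\le1$, and Lemma~\ref{lem:exp} with $b=1$ gives
\[
w_R\le C_3\log(C_3m)\qquad\text{on all of }Z .
\]
Let $S'=S\setminus R$. The function $u_S-u_R$ is a potential of $S'$, and its interaction part is $w'=w_S-w_R$. By the choice of $R$,
\begin{equation}\label{eq:lower}
w'\ge-\tau-C_3\log(C_3m)\qquad\text{on }S'.
\end{equation}
Let $T$ consist of all nodes on those sheets that contain a node at which $w_S>\tau$ or $w_R<-\tau$. There are at most $\lfloor\theta m\rfloor$ such sheets, and
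\begin{equation}\label{eq:upper}
w'\le2\tau\qquad\text{on }Z\setminus T .
\end{equation}

Now let $y=Bc$, and let $f$ be the function from Lemma~\ref{lem:B}, so that $f(v,x_i)=Q(x_i)\,y_{(v,x_i)}$. Since $|S'|/m\ge D+6$, Lemma~\ref{lem:sampling} applies to $f$ and $S'$. By Lemma~\ref{lem:split}, \eqref{eq:lower} and \eqref{eq:upper}, we get
\[
\max_{Z\setminus T}|f|\le9L\,e^{3\tau+2C_1L}\,(C_3m)^{C_3}\max_{S'}|f| .
\]
On $[-1,1]$, the function $|Q|$ is bounded above and below by positive absolute constants. Inserting the value of $\tau$ finishes the proof.
\end{proof}

\begin{remark}
The choice $\theta=1/(2m)$ forces $T=\emptyset$. The matrix $B$ alone therefore recovers from any $m(D+7)$ of its $mL$ coordinates with amplification $(2m)^{O(L)}$. This is already enough for subexponential stability. The second ingredient below is what gives polynomial stability with a sublinear surplus.
\end{remark}

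\section{From Most Sheets to All Coordinates}\label{sec:main}

It remains to control the small exceptional set $T$ of Proposition~\ref{prop:most}. For this we impose a few parity checks. We use the lossless expanders of Capalbo, Reingold, Vadhan and Wigderson \cite[Section~7]{CRVW}, see also \cite[Section~10]{HLW}, in the following weak form.

\begin{recalledthm}[Capalbo--Reingold--Vadhan--Wigderson]
There is a constant $C_5$ such that, for all integers $1\le r\le N$, one can construct in deterministic time $N^{O(1)}$ a bipartite multigraph with $N$ left vertices, all of the same degree $d\ge1$, and at most $r$ right vertices, in which every set $T$ of at most $N(r/2N)^{C_5}$ left vertices has at least $\frac34d|T|$ neighbors.
\end{recalledthm}

The following consequence is due to Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS}. We recall its short proof in the appendix.

\begin{lemma}\label{lem:parity}
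Let $E$ be the adjacency matrix of this graph, with columns indexed by the left vertices. If $Ey=0$ and $|T|\le N(r/2N)^{C_5}$, then $\norm y_1\le3\norm{y_{T^c}}_1$.
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For all integers $n,k\ge1$ and $N\ge n+k$ there is an explicit Parseval frame $A\in\R^{N\times n}$ such that every $S\subset\{1,\dots,N\}$ with $|S|\ge n+k$ satisfies
\[
\sigma_{\min}(A_S)^{-1}\le\Phi(N,k):=N^{C}\exp\Bigl(C\,\frac Nk\,\log\bigl(2\min\{k,N/k\}\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
It suffices to compute a rational basis of an $n$-dimensional subspace $U\subset\R^{N'}$, for some $N\le N'\le2N$, such that
\begin{equation}\label{eq:goal}
\norm y_2\le\Phi(N,k)\,\norm{y_S}_2\qquad\text{for all }y\in U\text{ and all }|S|\ge n+k .
\end{equation}
Indeed, by \eqref{eq:goal} the restriction to the first $N$ coordinates is injective on $U$, and its image again satisfies \eqref{eq:goal}. Gram--Schmidt orthogonalization of a basis of the image gives $A$.

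Suppose first that $k<16$. Let $U$ consist of the values of the polynomials of degree less than $n$ at $1,\dots,N$. On $[1,N]$, a Lagrange basis polynomial for any $n$ of these points is bounded by $N^{n-1}/(a!\,b!)$ for some $a,b$ with $a+b=n-1$. This is at most $(2N)^{n-1}/(n-1)!\le e^{2N}$. So $\norm y_2\le Ne^{2N}\norm{y_S}_2$, which gives \eqref{eq:goal}.

Now let $k\ge16$. We choose
\[
m=\lfloor\sqrt k/4\rfloor^2,\qquad L=\lceil N/m\rceil,\qquad r=\lfloor k/2\rfloor,\qquad D=\lceil(n+r)/m\rceil,
\]
and put $N'=mL$. Then $k/64\le m\le k/16$, $L\le65N/k$ and $N\le N'\le2N$. Furthermore,
\[
m(D+7)\le n+r+8m\le n+k\le mL .
\]
In particular $D\le L$, and every $S$ with $|S|\ge n+k$ is large enough for Proposition~\ref{prop:most}. Put
\[
\theta_0=\min\Bigl\{\frac1L,\Bigl(\frac r{2N'}\Bigr)^{C_5}\Bigr\},\qquad\theta=\max\Bigl\{\frac1{2m},\theta_0\Bigr\}.
\]
Either $\lfloor\theta m\rfloor=0$ or $\theta=\theta_0$. In both cases
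\begin{equation}\label{eq:theta}
\lfloor\theta m\rfloor L\le\min\bigl\{m,\;N'(r/2N')^{C_5}\bigr\}.
\end{equation}
Also $2/\theta\le4m\le k$ and $2/\theta\le2/\theta_0\le(2N/k)^{C}$. Hence the constant $\Lambda\ge1$ of Proposition~\ref{prop:most} satisfies $6N'\Lambda\le\Phi(N,k)$, if the constant in $\Phi$ is large enough.

Let $E$ be the matrix of Lemma~\ref{lem:parity} with $N'$ columns and at most $r$ rows. Let $\widetilde B$ be a rational matrix with
\[
\norm{\widetilde B-B}\le\eta:=(48N'\Lambda)^{-1}.
\]
Since $\log(1/\eta)$ is polynomial in $N$, such a matrix can be computed in polynomial time by Lemma~\ref{lem:Y}(c). By Lemma~\ref{lem:B}, $\norm{\widetilde Bc}_2\ge\frac14\norm c_2$ for all $c$. Thus $\ran\widetilde B\cap\ker E$ has dimension at least $mD-r\ge n$. Gaussian elimination yields a rational basis of an $n$-dimensional subspace $U$ of this intersection.

Let $|S|\ge n+k$, and take $T$ from Proposition~\ref{prop:most}. By \eqref{eq:theta}, Lemma~\ref{lem:parity} applies to $T$. For $y=\widetilde Bc\in U$, we apply the proposition to $Bc$ and obtain
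\begin{align*}
\norm y_2\le\norm y_1\le3N'\norm{y_{T^c}}_\infty
&\le3N'\bigl(\Lambda\norm{y_S}_\infty+2\Lambda\eta\norm c_2\bigr)\\
&\le3N'\Lambda\norm{y_S}_2+\tfrac12\norm y_2 .
\end{align*}
So $\norm y_2\le6N'\Lambda\norm{y_S}_2$, which proves \eqref{eq:goal}.
\end{proof}

The identity \eqref{eq:cut} turns this into a statement about sign retrieval.

\begin{corollary}\label{cor:sign}
For all integers $2\le k\le n$ there is an explicit Parseval frame $A\in\R^{(2n-1+k)\times n}$ with
\[
\kappa(A)\le n^{C}\exp\Bigl(C\,\frac nk\,\log\bigl(2\min\{k,n/k\}\bigr)\Bigr).
\]
In particular, as $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $k\to\infty$, then $\kappa(A)=e^{o(n)}$.
\item[(b)] If $k\ge n\log\log n/\log n$, then $\kappa(A)=n^{O(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N=2n-1+k\le3n$, and apply Theorem~\ref{thm:main} with $\lfloor k/2\rfloor$ in place of $k$. One side of every cut has at least $\lceil N/2\rceil=n+\lfloor k/2\rfloor$ elements. By \eqref{eq:cut} and $\norm A=1$, we get $\kappa(A)\le\Phi(N,\lfloor k/2\rfloor)$. This is the stated bound after a change of constant. For (a), estimate the minimum by $k$. For (b), estimate it by $n/k\le\log n/\log\log n$.
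\end{proof}

Passing to the orthogonal complement gives explicit measurements that are stably injective on sparse vectors, with few more rows than injectivity requires.

\begin{corollary}\label{cor:sparse}
Let $s,k\ge1$ and $2s+k<N$. There is an explicit matrix $F\in\R^{(2s+k)\times N}$ with orthonormal rows such that $\norm{x-x'}_2\le\Phi(N,k)\norm{Fx-Fx'}_2$ whenever $x$ and $x'$ each have at most $s$ nonzero entries.
\end{corollary}

\begin{proof}
Take $A$ from Theorem~\ref{thm:main} with $n=N-2s-k$, and let the rows of $F$ be an orthonormal basis of $(\ran A)^\perp$. Let $T$ be the support of $z=x-x'$. Then $|T^c|\ge n+k$, so $\norm{A_T}^2=1-\sigma_{\min}(A_{T^c})^2\le1-\Phi^{-2}$. Hence $\norm{Fz}_2^2=\norm z_2^2-\norm{A^{\mathsf T}z}_2^2\ge\Phi^{-2}\norm z_2^2$.
\end{proof}

\begin{remark}\label{rm:limits}
Three questions remain open. First, we do not know whether the factor $\log(2\min\{k,n/k\})$, which separates Corollary~\ref{cor:sign} from the Gaussian exponent, can be removed. Second, our bounds contain a power of $N$ even when $k$ is proportional to $N$. Replacing it by a constant would give explicit Euclidean sections of $\ell_1^N$ of proportional dimension and bounded distortion, which is the problem studied in \cite{GLR}. Third, a cover with $m$ sheets uses a surplus of order $m$. Our results therefore neither prove nor refute the conjecture of Balan and Wang, which concerns surplus zero.
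\end{remark}

\section{Appendix}\label{sec:app}

Two proofs were postponed. We first construct the matrix function $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
For $\rho\in\{1,2\}$ and a Laurent series $F=\sum_tF_t(x-c_j)^t$ with real $m\times m$ coefficients, put $\norm F_\rho=\sum_t\norm{F_t}\rho^t$. This norm is submultiplicative. Let $\Pcal_+F$ and $\Pcal_-F$ be the parts of $F$ with $t\ge0$ and $t<0$. The binomial series gives
\[
\norm{J_j-1}_\rho\le1-\sqrt{1-\delta/\rho}\le\delta .
\]
For $l\ne j$ and $t\ge1$, the Taylor series of $(x-c_l)^{-t}$ at $c_j$ has norm $(|c_l-c_j|-\rho)^{-t}\le\rho^{-t}$. So re-expanding a series in negative powers of $x-c_l$ around $c_j$ does not increase its norm.

Consider the Banach space of tuples $H=(H_1,\dots,H_6)$, where $H_j$ is a power series at $c_j$, with norm $\max_j\norm{H_j}_\rho$. Define
\[
(\Kcal H)_j=-\Pcal_+\bigl[(J_j-1)H_j\bigr]+\sum_{l\ne j}\Pcal_-\bigl[(J_l-1)H_l\bigr],
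\]
where the $l$th summand is formed at $c_l$ and re-expanded at $c_j$. Then $\norm\Kcal\le6\delta=1/4$ for both values of $\rho$. Hence $H=1+\Kcal H$ has a unique solution, the same for both values of $\rho$, and $\norm{H_j}_\rho\le4/3$.

Put $Y_j=\Pcal_-[(J_j-1)H_j]$. This series converges for $|x-c_j|\ge1$, including at infinity. Define $Y=1+\sum_jY_j$ outside the discs $|x-c_j|<1$. On the annulus $1\le|x-c_j|<2$, the equation for $H_j$ gives
\[
Y=H_j+\Pcal_+\bigl[(J_j-1)H_j\bigr]+\Pcal_-\bigl[(J_j-1)H_j\bigr]=J_jH_j .
\]
The right-hand side continues $Y$ holomorphically to the $j$th disc minus $I_j$. This proves (a).

All coefficients are real. For $x\in[-1,1]$ we have $|x-c_j|\ge7$, and so $\norm{Y_j(x)}\le\frac17\cdot\frac43\delta$. Summing over $j$ proves (b).

For (c), let $\Kcal_b$ be obtained from $\Kcal$ by keeping only the first $b$ terms of the binomial series of each $\omega_j$, and only the terms of degree less than $b$ in the output. For $\rho=1$ we still have $\norm{\Kcal_b}\le1/4$. The bounds for $\rho=2$ show that $(\Kcal-\Kcal_b)H$ has norm $O(2^{-b})$ for $\rho=1$. Hence the solution of $H^{(b)}=1+\Kcal_bH^{(b)}$ differs from $H$ by $O(2^{-b})$ in that norm. It consists of polynomials of degree less than $b$. Their coefficients solve a nonsingular rational linear system whose size and bit length are polynomial in $m$ and $b$. Substituting $H^{(b)}$ and the truncated binomial series into the formula for $Y$ gives a rational function that approximates $Y$ on $[-1,1]$ to within $O(2^{-b})$.
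\end{proof}

We close with the property of lossless expanders used in Section~\ref{sec:main}.

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Order $T$ by decreasing $|y_i|$, and list the edges leaving $T$ accordingly. Call an edge a \emph{collision} if its right endpoint occurs earlier in the list. By expansion, the first $t$ vertices of $T$ have at most $dt/4$ collisions, for every $t$. Summation by parts shows that the sum of $|y_i|$ over all collisions, with $i$ the left endpoint, is at most $\frac d4\norm{y_T}_1$.

At each right vertex, bound the modulus of the sum from below by the first term minus all later terms. Regarding $y_T$ as a vector supported on $T$, we obtain
\[
\norm{Ey_T}_1\ge d\norm{y_T}_1-2\cdot\tfrac d4\norm{y_T}_1=\tfrac d2\norm{y_T}_1 .
\]
Since $Ey=0$, we also have $\norm{Ey_T}_1=\norm{Ey_{T^c}}_1\le d\norm{y_{T^c}}_1$. Thus $\norm{y_T}_1\le2\norm{y_{T^c}}_1$, and the lemma follows.
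\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} R.~Balan, P.~Casazza, D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. 20 (2006), 345--356.

\bibitem{BW} R.~Balan, Y.~Wang, \emph{Invertibility and robustness of phaseless reconstruction}, Appl. Comput. Harmon. Anal. 38 (2015), 469--488.

\bibitem{BCMN} A.~S.~Bandeira, J.~Cahill, D.~G.~Mixon, A.~A.~Nelson, \emph{Saving phase: Injectivity and stability for phase retrieval}, Appl. Comput. Harmon. Anal. 37 (2014), 106--125.

\bibitem{Rand} A.~S.~Bandeira, D.~Dmitriev, K.~Lucca, P.~Nizi\'c-Nikolac, A.~R\"odder, \emph{Randomstrasse101: Open problems of 2025}, arXiv:2603.29571.

\bibitem{BGIKS} R.~Berinde, A.~C.~Gilbert, P.~Indyk, H.~Karloff, M.~J.~Strauss, \emph{Combining geometry and combinatorics: A unified approach to sparse signal recovery}, Proc. 46th Allerton Conference (2008), 798--805.

\bibitem{Brooks} R.~Brooks, \emph{The spectral geometry of a tower of coverings}, J. Differential Geom. 23 (1986), 97--107.

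\bibitem{CRVW} M.~Capalbo, O.~Reingold, S.~Vadhan, A.~Wigderson, \emph{Randomness conductors and constant-degree lossless expanders}, Proc. 34th ACM STOC (2002), 659--668.

\bibitem{CG} B.~Colbois, A.~Girouard, \emph{The spectral gap of graphs and Steklov eigenvalues on surfaces}, Electron. Res. Announc. Math. Sci. 21 (2014), 19--27.

\bibitem{Deift} P.~Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach}, Courant Lecture Notes 3, 1999.

\bibitem{FC} M.~Fahim, V.~R.~Cadambe, \emph{Numerically stable polynomially coded computing}, arXiv:1903.08326.

\bibitem{FK} H.~M.~Farkas, I.~Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem{FM} M.~Fickus, D.~G.~Mixon, \emph{Numerically erasure-robust frames}, Linear Algebra Appl. 437 (2012), 1394--1407.

\bibitem{GG} O.~Gabber, Z.~Galil, \emph{Explicit constructions of linear-sized superconcentrators}, J. Comput. System Sci. 22 (1981), 407--420.

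\bibitem{Goppa} V.~D.~Goppa, \emph{Codes on algebraic curves}, Soviet Math. Dokl. 24 (1981), 170--172.

\bibitem{GM} M.~Gromov, V.~D.~Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. 105 (1983), 843--854.

\bibitem{GLR} V.~Guruswami, J.~R.~Lee, A.~Razborov, \emph{Almost Euclidean subspaces of $\ell_1^N$ via expander codes}, Combinatorica 30 (2010), 47--68.

\bibitem{Hagg} C.~E.~H\"aggblom, \emph{Gaussian critical-threshold instability in real phase retrieval}, arXiv:2609.28198.

\bibitem{HLW} S.~Hoory, N.~Linial, A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{RT} A.~Ramamoorthy, L.~Tang, \emph{Numerically stable coded matrix computations via circulant and rotation matrix embeddings}, arXiv:1910.06515.

\bibitem{ST} E.~B.~Saff, V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

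\bibitem{Shmalo} Y.~Shmalo, \emph{Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem}, arXiv:2607.06249.

\bibitem{WHY} S.~Wen, C.~E.~H\"aggblom, X.~Yang, \emph{Universality of smallest singular values of random row submatrices and phase retrieval problems}, arXiv:2611.06736.

\end{thebibliography}

\end{document}
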